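\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[The discretised sum-product problem]{The exponent $4/3$ in the discretised sum-product problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $\delta$-discretised set $A\subset[1,2)$ of dimension $s\le 1/2$ has a difference set or a ratio set of size at least $|A|^{4/3-o(1)}$. This is Solymosi's exponent for finite sets. For sum and product sets we obtain the exponent $13/10$. In both cases we improve on the Elekes exponent $5/4$ for every $s<2/3$.
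\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Since Ren and Wang \cite{RW} solved the Furstenberg set problem, much effort has gone into Furstenberg-type estimates under weaker non-concentration hypotheses \cite{DO,DW,OS,WW}. A principal motivation is the discretised sum-product problem of Katz and Tao \cite{KT}: if $A\subset[1,2)$ looks $s$-dimensional down to scale $\delta$, how small can $A+A$ and $AA$ both be? Bourgain \cite{Bo} proved that one of them exceeds $A$ in size by a power of $1/\delta$, and Guth, Katz and Zahl \cite{GKZ} gave an explicit exponent. Combined with the argument of Elekes \cite{El}, the sharp Furstenberg estimates give the following. Here $|\cdot|_\delta$ is the $\delta$-covering number; Frostman and Katz-Tao sets are defined in Section \ref{s:prelim}.

\begin{thm}[Discretised Elekes bound]\label{t:Elekes}
Let $s\in(0,1)$ and $\eta>0$. If $\epsilon,\delta>0$ are small enough, then every Frostman $(\delta,s,\delta^{-\epsilon})$-set $A\subset[1,2)$ satisfies
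\[
\max\{|A+A|_\delta,|AA|_\delta\}\ge\delta^{\eta-\min\{5s/4,\,(1+s)/2\}}.
\]
\end{thm}

This is due to Fu and Ren \cite{FR} for $s\ge2/3$, where it is sharp, and to Ren and Wang \cite{RW} for $s<2/3$. The incidence bounds behind it cannot be improved, even for product sets. Indeed, Orponen and Shmerkin \cite[Theorem 1.4]{OS} find the sharp estimate for Katz-Tao sets, and their extremal examples have the form $A\times A$.

For finite sets, Solymosi \cite{So} raised the exponent from $5/4$ to $4/3$, and later gains such as \cite{KS,RS} are very small. His proof adds points on two consecutive lines through the origin, and uses that the sum determines both summands. This fails at scale $\delta$, where consecutive lines may be nearly indistinguishable. The best discretised exponents known to us are those of Cushman and O'Regan \cite{CO} for $s\le1/2$. They obtain $29/23\approx1.261$ for the pair $A+A$, $AA$, and $33/26\approx1.269$ for the pair $A-A$, $AA$.

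Our main result reaches the exponent $4/3$ by a different route.

\begin{thm}\label{t:main}
Let $s\in(0,\tfrac23]$ and $\eta>0$. There are $\epsilon,\delta_0>0$, depending only on $s$ and $\eta$, such that for all $\delta\in2^{-\N}\cap(0,\delta_0]$, every Frostman $(\delta,s,\delta^{-\epsilon})$-set $A\subset[1,2)$ satisfies
\begin{align}
|A-A|_\delta\,|A/A|_\delta&\ge\delta^{\eta-\min\{8s,\,6s+1\}/3},\label{e:diff}\\
|A+A|_\delta\,|AA|_\delta&\ge\delta^{\eta-\min\{13s,\,11s+1\}/5}.\label{e:sum}
\end{align}
The bound \eqref{e:sum} also holds with $A+A$ replaced by $A-A$, or with $AA$ replaced by $A/A$.
\end{thm}

For $s\le1/2$ this gives
\[
\max\{|A-A|_\delta,|A/A|_\delta\}\ge\delta^{\eta-4s/3},\qquad
\max\{|A+A|_\delta,|AA|_\delta\}\ge\delta^{\eta-13s/10}.
\]
Both \eqref{e:diff} and \eqref{e:sum} beat the Elekes exponent for all $s<2/3$, and both are sharp at $s=2/3$; see Section \ref{s:sharp}. We do not claim sharpness for $s<2/3$, and we do not reach $4/3$ for sums and products.

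\begin{cor}\label{c:dim}
If $A\subset[1,2)$ has Hausdorff dimension $s\le1/2$, then
\[
\underline{\dim}_{\mathrm B}(A-A)+\overline{\dim}_{\mathrm B}(A/A)\ge\tfrac{8s}{3},\qquad
\underline{\dim}_{\mathrm B}(A+A)+\overline{\dim}_{\mathrm B}(AA)\ge\tfrac{13s}{5}.
\]
The same holds with upper and lower box dimensions interchanged.
\end{cor}

Theorem \ref{t:main} comes from a second result, about energies. For finite $X\subset\Z$, let
\begin{align*}
\sE(X)&:=|\{(x_1,\dots,x_6)\in X^6:x_1-x_2=x_3-x_4=x_5-x_6\}|,\\
\sT(X)&:=|\{(x_1,\dots,x_6)\in X^6:x_1+x_2+x_3=x_4+x_5+x_6\}|.
\end{align*}
The maps $\pi_+(a):=\lfloor a/\delta\rfloor$ and $\pi_\times(a):=\lfloor2\delta^{-1}\log a\rfloor$ are injective on $\delta$-separated subsets of $[1,2)$. Write $\sE_+(A):=\sE(\pi_+A)$, and define $\sE_\times,\sT_+,\sT_\times$ likewise. Throughout the paper,
\[
\sigma:=\max\{3s,\,5s-1\}.
\]

\begin{thm}\label{t:energy}
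Let $s\in(0,\tfrac23]$ and $\eta>0$. Every Katz-Tao $(\delta,s)$-set $A\subset[1,2)$ has a subset $A'$ with $|A'|\gtrsim_\eta\delta^\eta|A|$ such that
\[
\sE_+(A')\,\sE_\times(A')\lesssim_\eta\delta^{-7s-\eta}
\quad\text{and}\quad
\sT_+(A')\,\sT_\times(A')\lesssim_\eta\delta^{-6s-\sigma-\eta}.
\]
\end{thm}

The first bound rests on an incidence estimate of Demeter and O'Regan \cite{DO}. The second rests on the following mean value estimate.

\begin{prop}\label{p:count}
Let $s\in(0,1]$, and let $A\subset[1,2)$ be a Katz-Tao $(\delta,s)$-set. For every $\eta>0$, the number of $(a_1,\dots,a_6)\in A^6$ with
\[
|a_1+a_2+a_3-a_4-a_5-a_6|\le3\delta,\qquad\Big|\log\frac{a_1a_2a_3}{a_4a_5a_6}\Big|\le3\delta
\]
is $\lesssim_\eta\delta^{-\sigma-\eta}$.
\end{prop}

For $\delta^{1/2}$-separated sets this follows from decoupling \cite{BD}. In general it is an instance of the $L^6$ problem for fractal measures on convex curves, raised by Orponen \cite{Or} and studied in \cite{DO,DW,OPP}. It serves here as a tool, and we prove it in full from the two-ends Furstenberg inequality of Wang and Wu \cite{WW}.

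\begin{remark}
Several ideas are borrowed. The passage from energies to sumsets (Lemma \ref{l:add}) belongs to the method of Schoen and Shkredov \cite{SS}; see also \cite{RS}. Cushman, Demeter and Wu \cite{CDW} proved an analogue of Proposition \ref{p:count} for finite sets, with exact equations, and the idea of playing $\sT$ against $\sE$ comes from their application to convex sets. Theorem \ref{t:energy} is modelled on the low-energy decompositions of Balog and Wooley \cite{BW} and Shakan \cite{Sh}. The two-ends method goes back to Wolff and Tao, and wave packets are pruned at many scales in \cite{GMW}.
\end{remark}

The point of the argument is that the two energies can be handled by the same duality. If one of them is large on the additive side, then its dual function is large on much of $A$, and this forces the multiplicative version to be small there. Since $|X|^{12}\lesssim|X-X|^3\sE(X)\sT(X)$, the two resulting bounds multiply to give \eqref{e:diff}.

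Section \ref{s:prelim} collects definitions and the two incidence estimates that we quote. Theorems \ref{t:main} and \ref{t:energy} are proved in Section \ref{s:main}, and Proposition \ref{p:count} in Section \ref{s:L6}. Section \ref{s:sharp} discusses sharpness.

\section{Preliminaries and notation}\label{s:prelim}

\subsection{Discretised sets}

We write $X\lessapprox Y$ if $X\lesssim_\eta\delta^{-\eta}Y$ for every $\eta>0$, and $e(t):=e^{2\pi it}$. Implicit constants may depend on $s$.

\begin{definition}
A non-empty $\delta$-separated set $P\subset\R^d$ is a \emph{Frostman $(\delta,s,C)$-set} if every ball of radius $r\ge\delta$ contains at most $Cr^s|P|$ of its points. It is a \emph{Katz-Tao $(\delta,s)$-set} if every such ball contains $O((r/\delta)^s)$ of its points. These terms apply to families of $\delta$-squares through their centres, and to families of lines through their slopes and intercepts.
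\end{definition}

\begin{lem}\label{l:KT}
Let $\delta\in2^{-\N}$ and $A\subset[1,2)$. Assume that $\sum|Q|^s\ge\kappa$ for every cover of $A$ by dyadic intervals $Q$ of length at least $\delta$. Then $A$ contains a Katz-Tao $(\delta,s)$-set with $\gtrsim\kappa\delta^{-s}$ points.
\end{lem}

\begin{proof}
Take a maximal $A'\subset A$ with $|A'\cap Q|\le(|Q|/\delta)^s$ for all such $Q$. Every point of $A$ lies in some $Q\subset[1,2)$ with $|A'\cap Q|\ge\frac12(|Q|/\delta)^s$. The maximal intervals of this kind are disjoint and cover $A$, so $|A'|\ge\frac12\kappa\delta^{-s}$. Keeping every second point makes $A'$ $\delta$-separated.
\end{proof}

\subsection{Two incidence estimates}

In both statements, the lines have bounded slopes and intercepts, and the squares lie in a fixed bounded region.

The first is a special case of the estimate for quasi-product sets in \cite{DO}; see also \cite[Theorem 1.4]{CO}. That estimate allows the families $S(b,c)$ to be Katz-Tao sets of dimension $\min\{2s,2-2s\}$, which is at least $s$ when $s\le2/3$.

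\begin{thm}[Demeter--O'Regan]\label{t:DO}
Let $s\in(0,\tfrac23]$, and let $A\subset[1,2)$ be a Katz-Tao $(\delta,s)$-set. For $b,c\in A$, let $S(b,c)$ be a (possibly empty) Katz-Tao $(\delta,s)$-set of dyadic $\delta$-squares meeting the line $y=cx-b$. Then
\[
\sum_{b,c}|S(b,c)|\lessapprox\delta^{-4s/3}\Big|\bigcup_{b,c}S(b,c)\Big|^{2/3}.
\]
\end{thm}

The second is the two-ends Furstenberg inequality from \cite{WW}.

\begin{thm}[Wang--Wu]\label{t:WW}
There is an absolute constant $C$ with the following property. Let $0<\epsilon_2<\epsilon_1<1$, and let $\mathcal L$ be a Katz-Tao $(\Delta,1)$-set of lines. For $\ell\in\mathcal L$, let $S(\ell)$ be a family of at least $m$ dyadic $\Delta$-squares meeting $\ell$. Assume that every ball of radius $\Delta^{\epsilon_1}$ meets $O(\Delta^{\epsilon_2}|S(\ell)|)$ squares of $S(\ell)$. Then
\[
\Big|\bigcup_{\ell}S(\ell)\Big|\gtrsim_{\epsilon_1,\epsilon_2}\Delta^{C\epsilon_1}(m\Delta)^{1/2}\sum_\ell|S(\ell)|.
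\]
\end{thm}

\section{Proof of Theorems \ref{t:main} and \ref{t:energy}}\label{s:main}

In this section we assume Proposition \ref{p:count}. We first pass to a subset on which a given energy is evenly distributed.

\begin{lem}\label{l:select}
Let $A$ be finite, let $\mathcal H\subset A^6$ contain all constant tuples, and let $q\ge7$. Write $h(A'):=|\mathcal H\cap(A')^6|$. There are sets $A''\subset A'\subset A$ with $|A''|\ge|A|^{1-6/q}/(2q)$ such that each $a\in A''$ is the first coordinate of at least $h(A')/(2|A'|)$ tuples in $\mathcal H\cap(A')^6$.
\end{lem}

\begin{proof}
Choose a non-empty $A'$ minimising $h(A')/|A'|^q$, and put $n=|A'|$. Then $n^{-q}\le|A|^{6-q}$, so $n\ge|A|^{1-6/q}$. By minimality, $h(A'\setminus\{a\})\ge(1-q/n)h(A')$, so each $a\in A'$ occurs in at most $qh(A')/n$ tuples. The points that begin fewer than $h(A')/(2n)$ tuples account for at most half of all tuples. Hence there are at least $n/(2q)$ other points.
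\end{proof}

\begin{proof}[Proof of Theorem \ref{t:energy}]
Fix $q\ge12/\eta+7$, and recall that $|A|\lesssim\delta^{-s}$.

\emph{The energy $\sT$.} Apply Lemma \ref{l:select} to the tuples counted by $\sT_+(A)$, obtaining $A_2\subset A_1\subset A$. Put $X=\pi_+A_1$ and $Y=\pi_\times A_2$. For $a\in A$, let $u_+(a)$ be the number of solutions to
\[
\pi_+(a)+x_2+x_3=x_4+x_5+x_6,\qquad x_i\in X.
\]
Define $u_\times(a)$ in the same way, using $\pi_\times$ and $Y$. On $A_2$ we have $u_+\ge\sT(X)/(2|A|)$, while $\sum_{a\in A_2}u_\times(a)=\sT(Y)$. Therefore
\begin{equation}\label{e:low}
\frac{\sT(X)\sT(Y)}{2|A|}\le\sum_{a\in A}u_+(a)u_\times(a).
\end{equation}
Write $S_X(\theta)=\sum_{x\in X}e(x\theta)$, so that $\int_0^1|S_X|^6=\sT(X)$. By orthogonality, the right side of \eqref{e:low} equals
\[
\int_0^1\!\!\int_0^1(S_X^2\overline{S_X}^3)(\theta)\,(S_Y^2\overline{S_Y}^3)(\varphi)\sum_{a\in A}e(\pi_+(a)\theta+\pi_\times(a)\varphi)\,d\theta\,d\varphi.
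\]
The sixth moment of the inner sum counts the tuples in $A^6$ that solve both integer equations. It is $\lessapprox\delta^{-\sigma}$ by Proposition \ref{p:count}. By H\"older's inequality, the integral is $\lessapprox(\sT(X)\sT(Y))^{5/6}\delta^{-\sigma/6}$. Comparing with \eqref{e:low},
\begin{equation}\label{e:TT}
\sT_+(A_1)\sT_\times(A_2)\lessapprox|A|^6\delta^{-\sigma}\lesssim\delta^{-6s-\sigma}.
\end{equation}

\emph{The energy $\sE$.} For $k,l\in\Z$, let
\[
\rho(k,l):=|\{(a,b,c)\in A^3:\pi_+(a)-\pi_+(b)=k,\ \pi_\times(a)-\pi_\times(c)=l\}|.
\]
For such a triple, the point $(a/c,a-b)$ lies on the line $y=cx-b$ and within $O(\delta)$ of $(e^{l\delta/2},k\delta)$. Given $Z\subset\Z^2$, let $S(b,c)$ consist of the $\delta$-squares containing these points for $(k,l)\in Z$. This is a Katz-Tao $(\delta,s)$-set, and the union over $b,c$ has $O(|Z|)$ squares. Theorem \ref{t:DO} gives $\sum_Z\rho\lessapprox\delta^{-4s/3}|Z|^{2/3}$. Applying this to the dyadic level sets of $\rho$, we get
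\begin{equation}\label{e:rho}
\sum_{k,l}\rho(k,l)^3\lessapprox\delta^{-4s}.
\end{equation}

Apply Lemma \ref{l:select} to the tuples counted by $\sE_+(A_2)$, obtaining $A_4\subset A_3\subset A_2$. Now put $X=\pi_+A_3$ and $Y=\pi_\times A_4$. Let $r_X(k)$ be the number of representations of $k$ as a difference of two elements of $X$, so that $\sE(X)=\sum r_X^3$. As in \eqref{e:low},
\begin{align*}
\frac{\sE(X)\sE(Y)}{2|A|}&\le\sum_{a,b,c\in A}r_X(\pi_+(a)-\pi_+(b))^2\,r_Y(\pi_\times(a)-\pi_\times(c))^2\\
&=\sum_{k,l}\rho(k,l)r_X(k)^2r_Y(l)^2\le\|\rho\|_3\,(\sE(X)\sE(Y))^{2/3}.
\end{align*}
By \eqref{e:rho}, $\sE_+(A_3)\sE_\times(A_4)\lessapprox\delta^{-7s}$. All the energies are monotone under inclusion, so this and \eqref{e:TT} prove the theorem with $A'=A_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} and Corollary \ref{c:dim}]
A Frostman $(\delta,s,\delta^{-\epsilon})$-set satisfies the hypothesis of Lemma \ref{l:KT} with $\kappa=\delta^\epsilon$. By that lemma and Theorem \ref{t:energy} (with $\eta=\epsilon$), there is $A'\subset A$ with $n:=|A'|\gtrsim\delta^{2\epsilon-s}$ such that $X=\pi_+A'$ and $Y=\pi_\times A'$ satisfy
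\[
\sE(X)\sE(Y)\lesssim\delta^{-7s-\epsilon},\qquad\sT(X)\sT(Y)\lesssim\delta^{-6s-\sigma-\epsilon}.
\]
We apply Lemma \ref{l:add} to $X$ and to $Y$, and multiply. For any choice of signs,
\begin{align*}
(|X-X||Y-Y|)^3&\gtrsim n^{24}\delta^{13s+\sigma+2\epsilon}\gtrsim\delta^{O(\epsilon)-(11s-\sigma)},\\
(|X\pm X||Y\pm Y|)^5&\gtrsim n^{36}\delta^{20s+\sigma+4\epsilon}\gtrsim\delta^{O(\epsilon)-(16s-\sigma)}.
\end{align*}
Here $11s-\sigma=\min\{8s,6s+1\}$ and $16s-\sigma=\min\{13s,11s+1\}$. Moreover $|X\pm X|\lesssim|A\pm A|_\delta$, $|Y+Y|\lesssim|AA|_\delta$ and $|Y-Y|\lesssim|A/A|_\delta$. This proves the theorem.

For the corollary, let $0<s'<s$. Then $A$ has positive $s'$-dimensional Hausdorff content. So Lemma \ref{l:KT} provides a Frostman $(\delta,s',O(1))$-subset of $A$ for every $\delta\in2^{-\N}$. Apply the theorem at every small scale, and let $s'\to s$.
\end{proof}

\section{Proof of Proposition \ref{p:count}}\label{s:L6}

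Fix a smooth $f\colon\R\to\R$ that agrees with $\log$ on $[1,3]$, has $|f''|\sim1$, and has bounded derivatives of each order at least two. Put
\[
Ug(x,y):=\int g(\xi)e(x\xi+yf(\xi))\,d\xi.
\]

\begin{prop}\label{p:L6}
Let $s\in(0,1]$ and $R\ge1$. Let $g$ be supported on $[1,3]$, with $|g|\le R$ and $\int_I|g|\le(R|I|)^s$ for all intervals $I$ with $|I|\ge1/R$. Then, for every $\eta>0$,
\[
\int_{\R\times[-R,R]}|Ug|^6\lesssim_\eta R^{2+\sigma+\eta}.
\]
\end{prop}

To deduce Proposition \ref{p:count}, take $R=1/\delta$, and let $g$ be a small constant multiple of $R\sum_{a\in A}\mathbf 1_{[a,a+\delta)}$. Choose a bounded $\Phi\ge0$, supported on $[-1,1]^2$, with $\widehat\Phi\ge0$ everywhere and $\widehat\Phi\ge1$ on $[-10,10]^2$. Expanding $R^{-2}\int|Ug|^6\Phi(\cdot/R)$ gives an integral of non-negative terms, which dominates the required count.

The idea of the proof of Proposition \ref{p:L6} is to regard $y$ as time, and to decompose $Ug$ into wave packets at many time scales. At each scale we record a total mass $W$ and a maximal density $D$. At unit scale, $D^2W$ bounds the sixth moment. We show that $D^2W$ essentially does not grow when we descend from one scale where the packets satisfy a two-ends condition. At the other scales, mass is lost at a definite rate.

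Fix a large integer $J$. Increasing $R$ by a factor of at most $4^J$ preserves the hypotheses, so we may assume that
\[
R=L^{2J},\qquad L\in2^{\N},
\]
with $L$ large in terms of $J$. Put $B:=L^{1/J}$. In this section, $\lesssim$ may depend on $J$, and
\[
X\preceq Y\quad\text{means}\quad X\lesssim L^{C}Y\text{ for an absolute constant }C.
\]
By conjugating $g$, it suffices to integrate over $\R\times[0,R)$.

\subsection{A two-ends decomposition}

Divide $[0,1)$ into $L^2$ equal intervals, called \emph{periods}. Let $\Delta=L^{-k}$ with $0\le k\le2J$. A line $x=a+by$ \emph{occupies} a dyadic $\Delta$-square $q\subset\R\times[0,1)$ if it meets the bottom side of $q$. Thus each line occupies $1/\Delta$ squares.

\begin{lem}\label{l:ends}
Let $\mathcal L$ be a family of $n\le R^2$ lines with $|a|,|b|\lesssim1$, repetitions allowed. Assume that each square of parameters $(a,b)$ with side $\rho\ge\Delta$ contains at most $K\rho/\Delta$ lines, and at most $K_0$ lines if $\rho=\Delta$. Then each $\ell\in\mathcal L$ can be assigned a set $Y(\ell)$ of $\lesssim B$ periods with the following property. Let $\mu(q)$ count the lines $\ell$ that occupy $q$, excluding those for which $q\subset\R\times I$ for some $I\in Y(\ell)$. Then
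\begin{equation}\label{e:ends}
\max_q\mu(q)\preceq(KK_0/\Delta)^{1/2},\qquad\sum_{\mu(q)\ge M}\mu(q)\preceq\frac{K^2n}{M^2\Delta}\quad(M\ge1).
\end{equation}
\end{lem}

\begin{proof}
Note that $n\lesssim K/\Delta$. If $k\le2$, then $n\preceq\min\{K,K_0\}$, and we may take $Y(\ell)=\emptyset$. So let $k\ge3$.

Suppose first that some lines $\ell$ are given sets $S'(\ell)$ of occupied squares, all contained in a set $\mathcal X$. Suppose also that no period contains more than $B^{-1/2}|S'(\ell)|$ squares of $S'(\ell)$. We claim that $N':=\sum|S'(\ell)|$ satisfies
\begin{equation}\label{e:inc}
N'\preceq(K^2n/\Delta)^{1/3}|\mathcal X|^{2/3}\quad\text{and}\quad N'\preceq(KK_0/\Delta)^{1/2}|\mathcal X|.
\end{equation}

For the first bound, list the lines so that those in any dyadic square of parameters are consecutive. Splitting the list into residue classes modulo $\lceil K\rceil$, and each class into $O(1)$ separated parts, gives $O(K)$ Katz-Tao $(\Delta,1)$-sets. Split these further according to the dyadic size $m$ of $S'(\ell)$. Consider one group, with $n''$ lines and $N''$ incidences. Trivially $N''\lesssim mn''$. Theorem \ref{t:WW}, with $\Delta^{\epsilon_1}=L^{-2}$ and $\Delta^{\epsilon_2}=B^{-1/2}$, gives $N''\preceq(m\Delta)^{-1/2}|\mathcal X|$. Hence $(N'')^3\preceq n''|\mathcal X|^2/\Delta$. We sum over the groups using H\"older's inequality.

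For the second bound, at least half of the pairs of squares in $S'(\ell)$ lie in distinct, non-adjacent periods. Two such squares are both occupied by $\lesssim L^4K_0$ lines. So $(N')^2\le n\sum|S'(\ell)|^2\preceq nK_0|\mathcal X|^2$. This proves \eqref{e:inc}.

Now fix $M$, and start with $Y(\ell)=\emptyset$. Given the current sets $Y(\ell)$, put
\[
\mathcal X=\{q:\mu(q)\ge M\},\qquad N=\sum_{q\in\mathcal X}\mu(q),
\]
so that $|\mathcal X|\le N/M$. Let $S(\ell)$ consist of the squares of $\mathcal X$ in which $\ell$ is counted. Add to $Y(\ell)$ the at most $B$ periods that contain more than $|S(\ell)|/B$ of these squares, and let $S'(\ell)$ be what remains of $S(\ell)$. The new value of $N$ is at most $\sum|S'(\ell)|$.

The lines with $|S'(\ell)|\le B^{-1/2}|S(\ell)|$ contribute at most $B^{-1/2}N$, and \eqref{e:inc} applies to the other lines. Consequently, for a suitable absolute $C$, the step multiplies $N$ by at most $2B^{-1/2}$ whenever
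\[
N\ge L^CK^2n/(M^2\Delta)\quad\text{or}\quad M\ge L^C(KK_0/\Delta)^{1/2}.
\]
Initially $N\le R^3$. So after $O_J(1)$ steps, either $N=0$ or both conditions fail. Run this procedure for each power $M\le n$ of $L$, and take the union of the resulting sets $Y(\ell)$. Enlarging $Y(\ell)$ only decreases $\mu$, so \eqref{e:ends} follows.
\end{proof}

\subsection{Wave packets}

For $0\le j\le2J$, let $\mathcal I_j$ be the family of dyadic intervals of length $L^{2j}$ meeting $[0,R)$. A \emph{packet of level $j$} is a triple
\[
T=(I_T,\xi_T,x_T)\in\mathcal I_j\times L^{-j}\Z\times\tfrac12L^j\Z.
\]
Let $y_T$ be the left endpoint of $I_T$. The \emph{line} of $T$ is $x_T(y):=x_T-(y-y_T)f'(\xi_T)$. Fix a real $\chi\in C_c^\infty(-1,1)$ with $\sum_{m\in\Z}\chi(\cdot-m)^2=1$, and set
\[
\phi_T(\xi):=2^{-1/2}L^{j/2}\chi(L^j(\xi-\xi_T))\,e(-x_T\xi-y_Tf(\xi)).
\]
By Fourier series, $\{\phi_T:I_T=I\}$ is a Parseval frame of $L^2(\R)$ for each $I\in\mathcal I_j$.

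Let $T$ have level $j$, and let $T'$ have level $j-1$, with $I_{T'}\subset I_T$. Then $\langle\phi_T,\phi_{T'}\rangle=0$ unless $|\xi_T-\xi_{T'}|\le2L^{1-j}$. In that case, substituting $\xi=\xi_T+L^{-j}u$ and integrating by parts gives
\begin{equation}\label{e:kernel}
|\langle\phi_T,\phi_{T'}\rangle|\lesssim_mL^{-1/2}\big(1+L^{-j}|x_{T'}-x_T(y_{T'})|\big)^{-m},\qquad m\in\N.
\end{equation}
Call $T$ a \emph{parent} of $T'$ if, in addition, $|x_{T'}-x_T(y_{T'})|\le BL^j$. Put $c_T:=\langle g,\phi_T\rangle$ at level $2J$, and define recursively
\begin{equation}\label{e:rec}
c_{T'}:=\sum_{T\text{ parent of }T'}\langle\phi_T,\phi_{T'}\rangle c_T.
\end{equation}

Fix $I_{T'}$. The full matrix $\langle\phi_T,\phi_{T'}\rangle$ has norm at most $1$ on $\ell^2$, and it maps the frame coefficients of $g$ to its frame coefficients at the next level. By \eqref{e:kernel} and Schur's test, restricting to parents changes the matrix by $O(R^{-100})$ in norm. At level $0$ only $O(1)$ frequencies $\xi_T$ occur, and $|U\phi_T(x,y)|\lesssim(1+|x-x_T|)^{-2}$ for $y\in I_T$. Since $\|g\|_2^2\lesssim R^{1+s}$, we obtain
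\begin{equation}\label{e:level0}
\int_{\R\times[0,R)}|Ug|^6\lesssim1+\sum_{T\text{ of level }0}|c_T|^6.
\end{equation}

We will run the recursion \eqref{e:rec} with two kinds of deletion. At each level $j\le J$, only some packets are \emph{retained}. A retained packet $T$ is \emph{passed on} only to some of the $L^2$ intervals of $\mathcal I_{j-1}$ inside $I_T$. We say that $T$ is passed on \emph{at time $y$} if $y$ lies in one of those intervals. Nothing is deleted above level $J$.

An \emph{ancestor} of $T'$ is a packet joined to $T'$ by a chain of retained parents, each passed on to the interval of the next. We count $T'$ as its own ancestor. For $T$ of level $j$, define its \emph{height} by $h_T:=L^{-j/2}|c_T|$. Whatever the deletions, the following hold for levels $i\le j$.
\begin{enumerate}
\item[(P1)] If $T$ of level $j$ is an ancestor of $T'$ of level $i$, then $|\xi_T-\xi_{T'}|\le4L^{-i}$, and $|x_T(y)-x_{T'}(y)|\lesssim BL^j$ for $y\in I_{T'}$.
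\item[(P2)] For a set of packets $T'$ of level $i$ with a common interval, $\sum|c_{T'}|^2\lesssim\sum|c_T|^2$, where $T$ runs over their ancestors of level $j$.
\item[(P3)] $h_{T'}\preceq\sum h_T$, where $T$ runs over the ancestors of $T'$ of level $j$.
\end{enumerate}
Property (P1) follows by summing geometric series. Property (P2) holds because each step has norm at most $2$. For (P3), \eqref{e:kernel} gives $h_{T'}\lesssim\sum h_T$ in a single step. In a chain from $T$ to $T'$, each intermediate packet has $O(1)$ possible frequencies and $O(B)$ possible positions, by (P1). So there are $\lesssim B^{2J}=L^2$ chains.

For $0\le v\le j$, let $\Sigma_j(v)$ be the supremum over $(x,y,\xi)$ of $\sum h_T$, where the sum runs over the packets of level $j$ that are passed on at time $y$ and satisfy
\[
|\xi_T-\xi|\le L^{1-v},\qquad|x_T(y)-x|\le L^{j+1}.
\]
Each frequency $\xi_T$ occurs $O(L)$ times in this sum. At level $2J$ we have $h_T\lesssim\int_{|\xi-\xi_T|\le1/R}|g|$, so
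\begin{equation}\label{e:top}
\Sigma_{2J}(v)\preceq(RL^{-v})^s.
\end{equation}
In particular, all heights are $\preceq R$, by (P3).

\subsection{Towers}

We now specify the deletions, for $j=J,J-1,\dots,0$ in turn. Each level involves $O_J(1)$ possible choices. A complete sequence of choices is called a \emph{tower}.

\subsubsection*{Step 1: choosing the packets}
The choices at higher levels determine the coefficients of level $j$. Discard the packets with $h_T<R^{-50}$. Sort the others according to the integer parts of $\log_Lh_T$ and of $\log_LM_{k,v}(T)$, for all the numbers $M_{k,v}(T)$ defined in Step 3 at higher levels $k$. Retain one class $\T_j$.

For $0\le v\le j$, a \emph{$v$-bundle} is the set of all $T\in\T_j$ with a given $I_T$, with $\xi_T$ in a given dyadic interval of length $L^{-v}$, and with $x_T$ in a given dyadic interval of length $L^{2j-v}$. Define
\[
H_j:=\min_{T\in\T_j}h_T^2,\qquad
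W_j:=L^{2j}\sum_{T\in\T_j}|c_T|^2,\qquad
D_j:=\max_{v,\,\mathbf B}\ L^{v-2j}\sum_{T\in\mathbf B}|c_T|^2,
\]
where $\mathbf B$ runs over the $v$-bundles. Then $H_j\le h_T^2\le L^2H_j$ on $\T_j$, and $H_j\le D_j$. Also
\begin{equation}\label{e:bundle}
|\mathbf B|\le L^{j-v}D_j/H_j\quad\text{for every $v$-bundle }\mathbf B.
\end{equation}

\subsubsection*{Step 2: one end or two ends}
Let $j\ge1$. A translation, a shear and the scaling $(x,y)\mapsto(L^{v-2j}x,L^{-2j}y)$ map the lines of a $v$-bundle to a family as in Lemma \ref{l:ends}. The intervals of $\mathcal I_{j-1}$ become the periods. For each integer $j\le w\le2j-v$, we apply that lemma with $\Delta=L^{v+w-2j}$.

Since $f'$ is bi-Lipschitz, a square of parameters with side $L^{v-v'}$ corresponds to $O(1)$ $v'$-bundles. So by \eqref{e:bundle} we may take
\[
K_0=K\lesssim LK_{j,w},\qquad\text{where}\quad K_{j,w}:=L^{w-j}D_j/H_j.
\]
When $w=j$ we may take $K_0\lesssim1$, because distinct packets have distinct parameters. Let $Y(T)\subset\mathcal I_{j-1}$ be the union, over all $v$ and $w$, of the periods assigned to $T$. Thus $|Y(T)|\lesssim B$.

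There are two options. Either every $T\in\T_j$ is passed on exactly to the intervals in $Y(T)$, and we call $j$ a \emph{one-end level}. Or every $T\in\T_j$ is passed on exactly to the other intervals, and we call $j$ a \emph{two-ends level}.

\subsubsection*{Step 3: multiplicities}
Let $j$ be a two-ends level. The preimages of the $\Delta$-squares are parallelograms of width $L^w$ and height $L^{v+w}$. We call them \emph{$(v,w)$-cells}, and we regard each as labelled by its bundle. Lemma \ref{l:ends}, summed over the bundles, gives
\begin{align}
\mu(q)&\preceq K_{j,w}L^{j-(v+w)/2},\label{e:m1}\\
\mu(q)&\preceq(L^{j-v}D_j/H_j)^{1/2}\quad\text{if }w=j,\label{e:m2}\\
\sum_{\mu(q)\ge M}\mu(q)&\preceq(K_{j,w}/M)^2L^{2j-v-w}|\T_j|.\label{e:m3}
\end{align}

A $(v,w)$-cell is \emph{near} $(x,y,\xi)$ if its range of times contains $y$, and it is occupied by a packet $T$ of its bundle that is passed on at time $y$ and satisfies
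\[
|\xi_T-\xi|\le L^{1-v},\qquad|x_T(y)-x|\le L^{w+1}.
\]
Every such $T$ is counted by $\mu$ in that cell. There are $\preceq1$ cells near a given triple. Likewise, given a cell, there are $\preceq1$ cells that are near a common triple with it.

For a packet $T'$ of level $i<j$ and for $0\le v\le2i-j$, we say that a $(v,2i-v)$-cell is near $T'$ if it is near $(x_{T'},y_{T'},\xi_{T'})$. The range of times of such a cell is $I_{T'}$. Define
\[
M_{j,v}(T'):=\max\{\mu(q):q\text{ is a $(v,2i-v)$-cell near }T'\}.
\]
By (P1), every ancestor of $T'$ of level $j$ is counted in a cell near $T'$. In particular $M_{j,v}(T')\ge1$ if $c_{T'}\ne0$. This completes the construction.

\medskip
At each step we have split the current coefficients into $O_J(1)$ parts, and \eqref{e:rec} is linear. So the coefficients in \eqref{e:level0} are the sum of those of $O_J(1)$ towers and of the contributions of the discarded packets. By (P2) and (P3), the latter have supremum $\preceq R^{-49}$ and squared $\ell^2$ norm $\preceq R^3$, so they are negligible. Hence
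\begin{equation}\label{e:tower}
\int_{\R\times[0,R)}|Ug|^6\lesssim1+\max D_0^2W_0,
\end{equation}
where the maximum is over the towers with $\T_0\ne\emptyset$.

\subsection{Comparing two levels}

\begin{lem}\label{l:levels}
Every tower with $\T_0\neq\emptyset$ satisfies
\begin{enumerate}[(a)]
\item $W_J\preceq R^{2+s}$, and $D_i\preceq R^{2s}L^{-2si}$ for $0\le i\le J$.
\end{enumerate}
For $0\le i<j\le J$, with $n$ one-end levels in $(i,j]$,
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item $W_i\preceq L^{-2n}W_j$, \ $H_i\preceq L^{2(j-i)}H_j$, \ and \ $D_i\preceq L^{2(j-i)}D_j$.
\end{enumerate}
If, moreover, $j$ is a two-ends level, then
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item $D_i\preceq L^{j-i}D_j$;
\item $D_i^2W_i\preceq D_j^2W_j$, provided that $D_i\ge L^{j-i+3}H_i$;
\item $H_iH_jW_k\preceq D_j^2W_j$, provided that $k=(i+j)/2$ is an integer.
\end{enumerate}
\end{lem}

\begin{proof}
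\emph{Masses.} By (P2), $W_J\lesssim R\|g\|_2^2$ and $W_{j-1}\lesssim W_j$. At a one-end level each packet is passed on to $\lesssim B$ of the $L^2$ intervals, so $W_{j-1}\lesssim BL^{-2}W_j$. As $B^J=L$, this gives the claims on $W$ in (a) and (b).

Next let $j$ be a two-ends level, $i<j$ and $0\le v\le2i-j$. Put $w=2i-v$, and let $M$ be the minimum of $M_{j,v}$ on $\T_i$. We claim that
\begin{equation}\label{e:mass}
M^2W_i\preceq K_{j,w}^2W_j.
\end{equation}
Let $\mathcal Q$ be the set of $(v,w)$-cells near some packet of $\T_i$. By Step 1, each $q\in\mathcal Q$ has $\mu(q)\le LM$. It is also near the same packet as some cell $q^*$ with $\mu(q^*)\ge M$, and each $q^*$ arises from $\preceq1$ cells $q$. So \eqref{e:m3} gives
\[
\sum_{q\in\mathcal Q}\mu(q)\preceq(K_{j,w}/M)^2L^{2j-2i}|\T_j|.
\]
The left side is at least the number of pairs $(T,I')\in\T_j\times\mathcal I_i$ such that $T$ is an ancestor of a packet of $\T_i$ with interval $I'$. By (P2), $W_i$ is $\preceq L^{2i}\cdot L^jH_j$ times this number. Since $L^{3j}H_j|\T_j|\le W_j$, we get \eqref{e:mass}.

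\emph{Heights.} For $v\le j\le J$, counting frequencies gives the first bound below, and \eqref{e:m2} gives the second:
\begin{equation}\label{e:Sigma}
\Sigma_j(v)\preceq H_j^{1/2}L^{j-v},\qquad\Sigma_j(v)\preceq(D_jL^{j-v})^{1/2}\ \text{ at two-ends levels}.
\end{equation}
By (P1) and (P3), $H_i^{1/2}\preceq\Sigma_j(i)$. This gives the claim on $H$ in (b).

\emph{Densities.} Let $\mathbf B\subset\T_i$ be a $v$-bundle attaining $D_i$. Put $p=2i-v\ge i$, and fix $T'\in\mathbf B$. By (P1), all the ancestors $T$ of level $j$ of packets in $\mathbf B$ satisfy
\begin{equation}\label{e:anc}
|\xi_T-\xi_{T'}|\le5L^{-v},\qquad|x_T(y_{T'})-x_{T'}|\lesssim BL^{\max\{j,p\}}.
\end{equation}

Suppose first that $j\ge p$, where we also allow $j=2J$. By (P2), $D_i\lesssim\sum h_{T''}^2$, where $T''$ runs over the ancestors of $\mathbf B$ of level $p$. By (P3), each $h_{T''}$ is $\preceq\Sigma_j(p)$. A given $T$ of level $j$ is an ancestor of $\lesssim B$ of the packets $T''$, since these have $O(1)$ possible frequencies and satisfy \eqref{e:anc} with $j=p$. Therefore $\sum h_{T''}\preceq\Sigma_j(v)$, and
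\[
D_i\preceq\Sigma_j(v)\Sigma_j(p).
\]
Recall that $v+p=2i$. Taking $j=2J$ and using \eqref{e:top} completes (a). For $p\le j\le J$, \eqref{e:Sigma} gives the claims on $D$ in (b) and (c).

Suppose next that $j\le p$ and $j\le J$, and let $N$ be the number of ancestors of $\mathbf B$ of level $j$. By (P2),
\[
D_i\preceq L^{j-p}H_jN=D_jN/K_{j,p}.
\]
By \eqref{e:anc}, these ancestors lie in $\preceq1$ $v$-bundles, so \eqref{e:bundle} completes (b). If $j$ is a two-ends level, they are all counted in cells near $T'$, so $N\preceq M_{j,v}(T')$. Now \eqref{e:m1} completes (c), and \eqref{e:mass} gives $D_i^2W_i\preceq D_j^2W_j$.

To prove (d), it remains to check that its hypothesis forces $j\le p$. A $v$-bundle of level $i$ has at most $2L^{2(i-v)}$ packets, so $D_i\le2L^{i-v+2}H_i$. Hence the hypothesis gives $i-v\ge j-i$, as required.

\emph{Proof of (e).} Fix $T'\in\T_i$ and an ancestor $T''\in\T_k$ of $T'$. Let $T$ be any ancestor of $T'$ of level $j$. By (P1), $|\xi_T-\xi_{T''}|\le8L^{-i}$, and the lines of $T$ and $T''$ are $\lesssim BL^j$ apart at time $y_{T'}$. They remain so on all of $I_{T''}$, because $L^{-i}|I_{T''}|=L^j$. As $k<j$, the packet $T$ is passed on at time $y_{T''}$. Thus $T$ is counted in an $(i,j)$-cell near $T''$, and (P3) gives
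\[
H_i^{1/2}\preceq M_{j,i}(T'')H_j^{1/2}.
\]
Now apply \eqref{e:mass} to the levels $k<j$, with $v=i$ and $w=j$. Since $K_{j,j}=D_j/H_j$, we obtain $(H_i/H_j)W_k\preceq(D_j/H_j)^2W_j$.
\end{proof}

\subsection{Conclusion of the proof}

Suppose that Proposition \ref{p:L6} fails for some $\eta>0$. By \eqref{e:tower}, for every large $J$ there are arbitrarily large $L$ and towers with
\begin{equation}\label{e:bad}
D_0^2W_0\ge R^{2+\sigma+\eta/2}.
\end{equation}
Choose one such tower for each $J$, with $L$ so large that $\preceq$ hides only a factor $R^{O(1/J)}$. For $t\in[0,2]$, set $j=\min\{\lfloor tJ\rfloor,J\}$ and
\[
\alpha_J(t):=\log_RH_j,\qquad\beta_J(t):=\log_RD_j,\qquad\gamma_J(t):=\log_RW_j.
\]
These functions are uniformly bounded. By Lemma \ref{l:levels}(b), the functions $\alpha_J+t$, $\beta_J+t$ and $\gamma_J$ are non-decreasing up to errors $O(1/J)$.

By Helly's theorem, we may pass to a subsequence with right-continuous limits $\alpha,\beta,\gamma$, where $\alpha+t$, $\beta+t$ and $\gamma$ are non-decreasing. If $t_J\to t\in[0,1]$, then $\limsup\beta_J(t_J)\le\beta(t)$, with convergence when $t>0$ is a point of continuity. The same holds for $\alpha$ and $\gamma$. We may also assume that the sets
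\[
\{0\}\cup\{j/J:j\text{ is a two-ends level}\}
\]
converge in the Hausdorff metric to a compact set $Z\subset[0,1]$.

Put $\Psi:=2\beta+\gamma$. Then $\Psi+2t$ is non-decreasing, and \eqref{e:bad} gives $\Psi(0)>2+\sigma$. Lemma \ref{l:levels}(a)--(c) and right-continuity give, for $0\le a<c\le1$,
\begin{align}
&\alpha(a)\le\beta(a),\qquad\beta(t)\le s(2-t)\ \text{ on }[0,1],\qquad\gamma(1)\le2+s,\label{e:l1}\\
&\gamma(a)\le\gamma(c)-(c-a)\quad\text{if }(a,c)\cap Z=\emptyset,\label{e:l2}\\
&\beta(a)\le\beta(c)+\tfrac12(c-a)\quad\text{if }c\in Z.\label{e:l3}
\end{align}

We claim that $\Psi'\ge0$ almost everywhere on $Z$. Let $t\in Z\cap(0,1)$ be a point where $\alpha,\beta,\gamma$ are differentiable. Let $r>0$ be small, and such that these functions are continuous at $t-r$ and $t-2r$.

If $\beta(t)>\alpha(t)$, then $\beta(t-r)-\alpha(t-r)>r/2$. So Lemma \ref{l:levels}(d) gives $\Psi(t-r)\le\Psi(t)$, and $\Psi'(t)\ge0$.

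If $\beta(t)=\alpha(t)$, then $\beta'(t)=\alpha'(t)$, because $\beta-\alpha$ has a minimum at $t$. Lemma \ref{l:levels}(e) gives
\[
\alpha(t-2r)+\gamma(t-r)\le2\beta(t)-\alpha(t)+\gamma(t)=\alpha(t)+\gamma(t).
\]
Letting $r\to0$, we find $\Psi'(t)=2\alpha'(t)+\gamma'(t)\ge0$. This proves the claim.

Let $b:=\max Z$. For each component $(a,c)$ of $[0,b]\setminus Z$, \eqref{e:l2} and \eqref{e:l3} give $\Psi(a)\le\Psi(c)$. Let $\widetilde\Psi$ equal $\Psi$ on $Z$, and be affine on the closure of each component. Then $\widetilde\Psi+2t$ is non-decreasing, and $\widetilde\Psi'\ge0$ almost everywhere on $[0,b]$. The increment of a non-decreasing function is at least the integral of its derivative, so $\Psi(0)\le\Psi(b)$.

Finally, \eqref{e:l1} and \eqref{e:l2} give $\gamma(b)\le1+s+b$. Hence
\[
\Psi(0)\le2s(2-b)+1+s+b\le\max\{1+5s,\,2+3s\}=2+\sigma.
\]
This contradiction proves Proposition \ref{p:L6}. \qed

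\section{Sharpness of the main results}\label{s:sharp}

Let $A=(1+\delta^s\Z)\cap[1,2)$. This is both a Katz-Tao $(\delta,s)$-set and a Frostman $(\delta,s,O(1))$-set. We have $|A\pm A|_\delta\lesssim\delta^{-s}$, while $|AA|_\delta$ and $|A/A|_\delta$ are $\lesssim\delta^{-\min\{2s,1\}}$. So the exponents in \eqref{e:diff} and \eqref{e:sum} cannot exceed $\min\{3s,1+s\}$. At $s=2/3$ all three numbers equal $5/3$, so Theorem \ref{t:main} is sharp there.

For any $A'\subset A$ with $n$ points, H\"older's inequality and the diagonal solutions give
\[
\sE_+(A')\gtrsim n^6\delta^{2s},\quad\sE_\times(A')\ge n^3,\quad\sT_+(A')\gtrsim n^6\delta^s,\quad\sT_\times(A')\gtrsim n^6\delta.
\]
Taking $n\ge\delta^{\eta-s}$ shows that the first exponent in Theorem \ref{t:energy} is sharp for every $s$, and the second for $s\ge1/2$.

\appendix

\section{Two inequalities for sets of integers}

The following lemma was used in Section \ref{s:main}. As noted in the introduction, its proof follows known lines \cite{CDW,RS,SS}.

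\begin{lem}\label{l:add}
Let $X\subset\Z$ have $n\ge2$ elements. Then
\[
n^{12}\lesssim|X-X|^3\,\sE(X)\,\sT(X)\quad\text{and}\quad n^{18}\lesssim(\log n)^3|X\pm X|^5\,\sE(X)^2\,\sT(X).
\]
\end{lem}

\begin{proof}
Let $r(d)$ and $r_+(z)$ count the representations as a difference and as a sum of two elements of $X$. Abbreviate $\sE=\sE(X)$ and $\sT=\sT(X)$. Then $\sE=\sum r^3$, and
\begin{equation}\label{e:Tid}
\sT=\sum_{d_1+d_2+d_3=0}r(d_1)r(d_2)r(d_3)=\sum_{z,z'}r_+(z)r_+(z')r(z-z').
\end{equation}
For each of the maps $(a,b,c)\mapsto(a-b,b-c)$ and $(a,b,c)\mapsto(a+b,a+c)$ on $X^3$, exactly $\sE$ pairs of triples have the same image. By the Cauchy--Schwarz inequality, each map sends any $N$ triples to at least $N^2/\sE$ distinct points.

Call $d$ popular if $r(d)\ge n^2/(6|X-X|)$. At most $n^2/6$ pairs have an unpopular difference. So at least $n^3/2$ triples have $a-b$, $b-c$ and $c-a$ all popular. The first formula in \eqref{e:Tid} gives
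\[
\sT\gtrsim\frac{n^6}{\sE}\Big(\frac{n^2}{|X-X|}\Big)^3,
\]
which is the first inequality. H\"older's inequality gives $n^6\le|X-X|^2\sE$. Multiplying the two yields the second inequality for $X-X$.

For $X+X$, call $z$ popular if $r_+(z)\ge n^2/(8|X+X|)$. Let $X_1$ be the set of $b\in X$ such that $a+b$ is popular for at least $3n/4$ elements $a\in X$. Then $|X_1|\ge n/2$. Let $r_1$ count the representations as a difference of two elements of $X_1$. By the Cauchy--Schwarz inequality, $\sum r_1^2\ge|X_1|^4/|X+X|$. So there is a dyadic $\tau$ such that $P:=\{d:\tau\le r_1(d)<2\tau\}$ satisfies
\[
F:=|P|\tau^2\gtrsim\frac{n^4}{|X+X|\log n}.
\]
Also $F\tau\le\sE$.

For any $b,c\in X_1$, there are at least $n/2$ elements $a$ with $a+b$ and $a+c$ both popular. Hence at least $n|P|\tau/2$ triples have both sums popular and $b-c\in P$. The second formula in \eqref{e:Tid} gives
\[
\sT\gtrsim\frac{(n|P|\tau)^2}{\sE}\Big(\frac{n^2}{|X+X|}\Big)^2\tau=\frac{n^6F^2}{\sE\,|X+X|^2\,\tau}\ge\frac{n^6F^3}{\sE^2|X+X|^2}.
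\]
Inserting the lower bound for $F$ completes the proof.
\end{proof}

\end{document}
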